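\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\Ssub}{\underline{\mathcal{S}}}
\newcommand{\Ssup}{\overline{\mathcal{S}}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\Coa}{C^{1,\alpha}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of $C^{1,\alpha}$ regularity for fully nonlinear\\ parabolic transmission problems}
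\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Jesus and Soria-Carro proved that viscosity solutions of fully nonlinear parabolic transmission problems are $\Coa$ on each side of a time-dependent $\Coa$ interface. We give a short proof of this theorem that uses only the classical interior theory of a single equation. The main observation is that maximizing a Pucci subsolution in the tangential variables produces a semiconvex function of the normal variable.

\section{Introduction}

We are concerned with continuous viscosity solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\p_t u-F^\pm(D^2u)=f^\pm & \text{in } \Omega^\pm,\\
u_\nu^+-u_\nu^-=g & \text{on } \Gamma.
\end{cases}
\end{equation}
The cylinder $\C_1=B_1\times(-1,0]$ is split by the graph of a function $\psi$ into
\[
\Omega^\pm=\C_1\cap\{\pm(x_n-\psi(x',t))>0\},\qquad \Gamma=\C_1\cap\{x_n=\psi(x',t)\},
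\]
and $\nu$ is the spatial unit normal to $\Gamma$ that points into $\Omega^+$. Every operator $F$ in this paper satisfies $F(0)=0$ and
\[
\lambda|Y|\le F(X+Y)-F(X)\le\Lambda|Y|\qquad\text{for symmetric matrices $X$ and } Y\ge0,
\]
with fixed $0<\lambda\le\Lambda$. The functions $f^\pm$ are continuous in $\Omega^\pm$, and may be unbounded.

The elliptic version of \eqref{eq:main} was studied by De Silva, Ferrari and Salsa \cite{DFS} for flat interfaces, and by Soria-Carro and Stinga \cite{SS} for curved ones. For the Laplacian, the $\Coa$ estimate is due to Caffarelli, Soria-Carro and Stinga \cite{CSS}; Dong \cite{Dong} shortened its proof by absorbing $g$ with an auxiliary function. More recently, Erneta \cite{E1,E2} treated oblique conditions on flat interfaces, and announced an extension to curved ones by flattening. Ferrari, Giovagnoli and Jesus \cite{FGJ} treated a flat problem that comes from the Stefan problem.

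The parabolic problem \eqref{eq:main} was solved by Jesus and Soria-Carro \cite{JS}, and theirs is the only proof we know. They establish a Hopf lemma, a maximum principle and a Harnack inequality across $\Gamma$. They then develop a comparison and existence theory for flat interfaces, and compare $u$ with solutions of auxiliary Dirichlet problems. Boundary $\Coa$ estimates are used at several stages.

Our aim is to reach the same theorem more directly. The proof below needs no Hopf lemma, no boundary estimate, no Harnack inequality across $\Gamma$, and no existence theorem. It rests on two ideas.

The first is that the theorem can be proved as an interior estimate. Let $\rho$ be Lieberman's regularized signed distance to $\Gamma$ \cite{Lie}. After subtracting a multiple of $\rho_+$ from $u$, we are left with a continuous function whose normal derivative has a small jump. We approximate it by a single affine function across $\Gamma$, using Caffarelli's compactness method \cite{Caf,W2}. The same iteration works at every point, on or off $\Gamma$. As in \cite{SS,JS}, a barrier with a corner keeps contact points away from $\Gamma$, but here it is the explicit function $|\rho|+A|\rho|^{1+\alpha}$. (See \cite{AT} for related barriers at the boundary.)

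The second is Lemma~\ref{lem:convex}: a tangential maximum of a Pucci subsolution is semiconvex in $x_n$. This elementary fact gives the comparison theorem for the flat problem, the regularity of its solutions in the normal direction, and compactness across the interface. Tangential envelopes were already used in \cite{DFS,SS,JS,E1}, in combination with the ABP estimate and pointwise boundary regularity. Our lemma is a second order analogue of the Lipschitz bound for such envelopes in the theory of coercive Hamilton--Jacobi equations (see, e.g., \cite[Lemma~3.2]{FIM}). A different reduction to the normal variable appears in \cite{FGJ}.

We now state the results. Let $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)$ be the optimal exponent for the homogeneous flat problem (Definition~\ref{def:alpha}). We show that $\bar\alpha>0$, and that $\bar\alpha$ is no smaller than the exponent used in \cite{JS}. The following is the main theorem of that paper, \cite[Theorem~1.2]{JS}.

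\begin{Theorem}[$\Coa$ regularity]\label{thm:main}
Let $0<\alpha<\bar\alpha$, $\psi\in\Coa(\overline{\C_1'})$ and $g\in C^{0,\alpha}(\Gamma)$. Suppose that
\[
\Big(\fint_{\C_r(z_0)\cap\Omega^\pm}|f^\pm|^{n+1}\Big)^{\frac1{n+1}}\le C_{f^\pm}\,r^{\alpha-1}\qquad\text{for all } z_0\in\C_1,\ 0<r\le\tfrac14 .
\]
Then every bounded viscosity solution of \eqref{eq:main} satisfies $u^\pm\in\Coa(\overline{\Omega^\pm_{1/2}})$, and
\[
\|u^\pm\|_{\Coa(\overline{\Omega^\pm_{1/2}})}\le C\big(1+\|\psi\|_{\Coa(\overline{\C_1'})}\big)^p\big(\|u\|_{L^\infty(\C_1)}+\|g\|_{C^{0,\alpha}(\Gamma)}+C_{f^+}+C_{f^-}\big),
\]
where $C$ depends only on $n,\lambda,\Lambda,\alpha$, and $p$ only on $\alpha$.
\end{Theorem}

\begin{Remark}
In \cite{JS} the estimate is printed with the factor $C\|\psi\|_{\Coa}$. This has to be corrected, as $u\equiv1$, $f^\pm=g=0$, $\psi\equiv\vep\to0$ shows. For large $\|\psi\|_{\Coa}$, the initial rescaling in \cite[Section~6]{JS} produces a higher power of this norm, and we do not claim that $p=1$ either. If the condition on $f^\pm$ is known only for $r\le r_*$, our proof applies with a constant that also depends on $r_*$.
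\end{Remark}

We deduce Theorem~\ref{thm:main} from a pointwise estimate, which corresponds to \cite[Theorem~1.3]{JS} when $z_0\in\Gamma$. Like the proof given there, it uses the norm of $\psi$ in all of $\C_1'$. We write $f=f^\pm$ in $\Omega^\pm$ and $K=\|\psi\|_{\Coa(\overline{\C_1'})}$. The symbol $C_K$ stands for a constant of the form $C(1+K)^p$, with $C$ and $p$ as above.

\begin{Theorem}[Pointwise $\Coa$ estimates]\label{thm:point}
Let $0<\alpha<\bar\alpha$, $K<\infty$ and $z_0=(x_0,t_0)\in\overline{\C_{1/2}}$, and let $u$ be a viscosity solution of \eqref{eq:main}. Suppose that $g_0\in\R$ and $N>0$ satisfy $\|u\|_{L^\infty(\C_1)}+|g_0|\le N$ and, for $0<r\le\frac14$,
\[
|g-g_0|\le Nr^\alpha\ \text{ on }\Gamma\cap\C_r(z_0),\qquad
\Big(r^{-n-2}\int_{\C_r(z_0)}|f|^{n+1}\Big)^{\frac1{n+1}}\le Nr^{\alpha-1}.
\]
Then there are affine functions $l^\pm(x)$ with $|l^\pm(x_0)|+|\nabla l^\pm|\le C_KN$ and
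\[
|u-l^\pm|\le C_KNr^{1+\alpha}\quad\text{in }\overline{\Omega^\pm}\cap\C_r(z_0),\qquad 0<r\le\tfrac14 .
\]
If $z_0\in\Gamma$, then $l^+-l^-=g(z_0)\,\nu(z_0)\cdot(x-x_0)$.
\end{Theorem}

The rest of this section fixes the notation and lists the results that we quote. Section~\ref{sec:abp} extends the ABP--Krylov--Tso estimate to allow an exceptional set. Section~\ref{sec:flat} treats flat interfaces, and Section~\ref{sec:stab} proves stability. The two theorems are proved in Section~\ref{sec:proof}, and $\rho$ is constructed in the appendix. The other results of \cite{JS}, such as existence for the flat problem, are neither used nor reproved.

\subsection{Notation and parabolic spaces}

Points are written $z=(x,t)=(x',x_n,t)$. The derivatives $\nabla$ and $D^2$ are taken in $x$, and $\nabla'$ in $x'$. Affine functions depend on $x$ only, and $a_+=\max\{a,0\}$. We set $\C_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$, $\C_r=\C_r(0)$, $\C_r'=\C_r\cap\{x_n=0\}$ and $\Omega^\pm_r=\Omega^\pm\cap\C_r$, and $u^\pm$ is the restriction of $u$ to $\overline{\Omega^\pm}$. A \emph{cylinder} is a set $\Pc=O\times(T_1,T_2]$ with $O$ open and bounded. Its parabolic boundary is $\p_p\Pc=\overline\Pc\setminus\Pc$.

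The spaces $C^{0,\alpha}$ refer to the distance $d_p((x,t),(y,s))=(|x-y|^2+|t-s|)^{1/2}$, and
\[
\|u\|_{\Coa}=\|u\|_{L^\infty}+\|\nabla u\|_{C^{0,\alpha}}+\sup_{x,\,t\ne s}\frac{|u(x,t)-u(x,s)|}{|t-s|^{(1+\alpha)/2}}.
\]
Constants $C$ depend only on $n,\lambda,\Lambda,\alpha$. They, and $C_K$, may change from line to line.

\subsection{Viscosity solutions and the Pucci class}

An upper semicontinuous function $v$ satisfies $\p_tv-F(D^2v)\le f$ if, for smooth $\varphi$, we have $\p_t\varphi-F(D^2\varphi)\le f$ at every local maximum of $v-\varphi$. Maxima are taken relative to the domain, which includes its top. The reverse inequality is defined symmetrically. We say that $\varphi$ \emph{touches $v$ from above} at $z_0$ if $\varphi(z_0)=v(z_0)$ and $\varphi\ge v$ in some $\C_r(z_0)$. When $v$ and $f$ are continuous, it is equivalent to test with functions that touch from above, or to test only at local maxima below the top. This is seen, as usual, by adding $\vep/(t_0-t)$ to $\varphi$.

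Following \cite{JS}, $u\in C(\C_1)$ is a \emph{viscosity solution} of \eqref{eq:main} if it solves the equations in $\Omega^\pm$ and the following holds. Let $\varphi$ be continuous, and $C^1$ in $x$ up to $\Gamma$ from each side. If $\varphi$ touches $u$ from above (resp.\ below) at a point of $\Gamma$, then $\varphi_\nu^+-\varphi_\nu^-\ge g$ (resp.\ $\le g$) at that point.

We denote by $\mathcal M^\pm$ the Pucci operators with constants $\lambda/n$ and $\Lambda$, so that
\begin{equation}\label{eq:pucci}
\Mm(Y)\le F(X+Y)-F(X)\le\Mp(Y)\qquad\text{for all symmetric } X,Y.
\end{equation}
We write $v\in\Ssub(f)$ if $\p_tv-\Mp(D^2v)\le f$, and $v\in\Ssup(f)$ if $\p_tv-\Mm(D^2v)\ge f$. A bounded decreasing limit of functions in $\Ssub(0)$ belongs to $\Ssub(0)$; see \cite[Section~6]{CIL}.

\subsection{Classical results}

We quote three facts, none of which involves an interface. For $U\in C(\overline\Pc)$, let $E(U)$ be the set of points $z_0\in\overline\Pc$ for which some affine function $l$ satisfies
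\[
l\ge U_+\ \text{ in }\overline\Pc\cap\{t\le t_0\},\qquad l(x_0)=U(z_0).
\]
It contains the set where $U$ meets the monotone concave envelope of $U_+$.

\begin{itemize}
\item[(A)] \emph{ABP--Krylov--Tso estimate} (\cite[Theorem~3.14]{W1}, \cite{IS}). Let $\Pc=\C_r(z_0)$ with $r\le1$, and let $U,f\in C(\overline\Pc)$ with $f\ge0$. If $U\in\Ssub(f)$ in $\Pc$ and $U<0$ on $\p_p\Pc$, then $\max U\le C\|f\|_{L^{n+1}(E(U))}$.

\item[(H)] \emph{Krylov--Safonov estimate} (\cite[Section~4]{W1}, \cite{IS}). There is $\gamma=\gamma(n,\lambda,\Lambda)\in(0,1)$ such that, if $f\ge0$ is bounded and continuous and $v\in\Ssub(f)\cap\Ssup(-f)$ in $\C_1$, then
\[
\|v\|_{C^{0,\gamma}(\C_{1/2})}\le C\big(\|v\|_{L^\infty(\C_1)}+\|f\|_{L^{n+1}(\C_1)}\big).
\]

\item[(D)] \emph{Differences} (\cite{W2}, or \cite[Theorem~8.3]{CIL}). If $u$ is a continuous subsolution and $v$ is a continuous supersolution of $\p_tw-F(D^2w)=0$, then $u-v\in\Ssub(0)$.
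\end{itemize}

\section{ABP--Krylov--Tso estimate with an exceptional set}\label{sec:abp}

The estimate (A) needs no equation on a closed set where affine functions cannot touch. The cutoff in the proof takes care of sources that are unbounded near this set.

\begin{Lemma}\label{lem:abp}
Let $\Pc=\C_r(z_0)$ with $r\le1$, let $\Sigma\subset\overline\Pc$ be closed, and let $0\le f\in C(\overline\Pc\setminus\Sigma)$. Suppose that $U\in C(\overline\Pc)$ belongs to $\Ssub(f)$ in $\Pc\setminus\Sigma$, and that no affine function touches $U$ from above at a point of $\Sigma\cap\Pc$. Then
\[
\max_{\overline\Pc}U\le\max_{\p_p\Pc}U+C\|f\|_{L^{n+1}(\Pc\setminus\Sigma)}.
\]
\end{Lemma}

\begin{proof}
After subtracting any constant larger than $\max_{\p_p\Pc}U$, we may assume that $U<0$ on $\p_p\Pc$ and $\max U>0$. The set $E=E(U)$ lies in $\{U\ge0\}$, at a positive distance from $\p_p\Pc$. Hence the affine functions in its definition have bounded slopes, and $E$ is compact. It contains the maximum points of $U$, and it is disjoint from $\Sigma$ by assumption.

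Choose a smooth $\zeta\ge0$ with $\zeta=0$ near $E$ and $\zeta>\osc U$ on $\Sigma$, and set $V=\max\{U-\zeta,\min U\}$. Then $V\le U$, with equality on $E$. The compact set $\{U-\zeta\ge\min U\}$ is disjoint from $\Sigma$, and $V$ is constant outside it. So $V\in\Ssub(\tilde f)$ in all of $\Pc$, where $\tilde f\ge0$ is any continuous extension of $f+|\p_t\zeta|+|\Mp(D^2\zeta)|$ from this set. Note that $\tilde f=f$ on $E$.

Let $z_1\in E(V)$, with affine function $l$, and let $c\ge0$ be the maximum of $U-l$ over $\{t\le t_1\}$. The function $l+c$ shows that this maximum is attained at a point of $E$. There $U=V\le l$, so $c=0$ and $z_1\in E$. Thus $E(V)\subset E$, and (A) gives $\max U=\max V\le C\|f\|_{L^{n+1}(E)}$.
\end{proof}

\section{The flat interface problem}\label{sec:flat}

Fix operators $F^\pm$ and a hyperplane $H=\{x_n=b\}$, which need not meet the domain. We express the absence of a jump on $H$ by asking that the Pucci inequalities hold across $H$. This formulation also occurs in \cite[Appendix~A]{CMST}.

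\begin{Definition}
A bounded upper semicontinuous function $v$ is a \emph{flat subsolution} in a cylinder $\Pc$ if
\[
v\in\Ssub(0)\ \text{ in }\Pc,\qquad \p_tv-F^\pm(D^2v)\le0\ \text{ in }\Pc\cap\{\pm(x_n-b)>0\}.
\]
Flat supersolutions are defined symmetrically, and a \emph{flat solution} is both.
\end{Definition}

\subsection{Semiconvexity in the normal variable}

\begin{Lemma}\label{lem:convex}
Let $B'\subset\R^{n-1}$ be a ball, $I$ an open interval, and $D=B'\times(T_1,T_2]$. Let $u(x',x_n,t)$ be bounded and upper semicontinuous for $(x',t)\in\overline D$, $x_n\in I$, with $u\in\Ssub(0)$ in $B'\times I\times(T_1,T_2]$. Let $q(x',t)$ be smooth, with $|D^2q|+|\p_tq|\le M$. Suppose that for each $s\in I$ the maximum
\[
U(s)=\max_{(x',t)\in\overline D}\big\{u(x',s,t)-q(x',t)\big\}
\]
is attained in $D$. Then $U(s)+CMs^2$ is convex on $I$.
\end{Lemma}

\begin{proof}
Let $\phi$ be smooth, let $U-\phi$ have a local maximum at $s$, and let $(x',t)\in D$ realize $U(s)$. Then $u-q-\phi(x_n)$ has a local maximum at $(x',s,t)$, where therefore
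\[
\Mp\begin{pmatrix}D^2q&0\\0&\phi''\end{pmatrix}\ge\p_tq\ge-M.
\]
This forces $\phi''(s)\ge-2CM$ for a suitable $C$. Hence $U+CMs^2$ is upper semicontinuous, and no strictly concave parabola lies locally above it with a point of contact. Such a function lies below its chords.
\end{proof}

\subsection{Differences of solutions}

The next statement replaces \cite[Theorem~4.11]{JS}.

\begin{Theorem}\label{thm:diff}
If $u$ is a flat subsolution and $v$ is a flat supersolution in $\Pc$, then $u-v\in\Ssub(0)$ in $\Pc$.
\end{Theorem}

\begin{proof}
The claim is local. Keeping the top time $T_2$, we may assume that $\Pc=B'\times I\times(T_1,T_2]$ and that $u,v$ are semicontinuous in $\overline\Pc$. With $D$ as above, let
\begin{equation}\label{eq:env}
u^\vep(x,t)=\max_{(y',s)\in\overline D}\Big\{u(y',x_n,s)-\frac{|x'-y'|^2+|t-s|^2}{\vep}\Big\}.
\end{equation}
Fix a cylinder $\Pc'$ with the same top and $\overline{\Pc'}\subset\Pc$. The maximizers lie within $(\vep\osc u)^{1/2}$ of $(x',t)$, so they belong to $D$ when $(x,t)\in\Pc'$ and $\vep$ is small. By Lemma~\ref{lem:convex}, $u^\vep$ is semiconvex in $x_n$ in $\Pc'$. It is also Lipschitz in $(x',t)$, uniformly in $x_n$, and is therefore continuous. Translating a test function to the maximizer does not change $x_n$, so $u^\vep$ is a subsolution of the same equations as $u$ in $\Pc'\setminus H$. The corresponding statements hold for $(-v)^\vep$.

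By (D), the function
\[
W_\vep=u^\vep+(-v)^\vep+\vep|x_n-b|
\]
belongs to $\Ssub(0)$ in $\Pc'\setminus H$. At a point $(x,t)\in H$, semiconvexity gives
\[
W_\vep(x+he_n,t)+W_\vep(x-he_n,t)-2W_\vep(x,t)\ge2\vep|h|-O(h^2),
\]
so no smooth function touches $W_\vep$ from above there. Hence $W_\vep\in\Ssub(0)$ in all of $\Pc'$. Finally, $W_\vep$ decreases to $u-v$ as $\vep\downarrow0$.
\end{proof}

\subsection{$C^{1,\gamma}$ estimates across the flat interface}

\begin{Proposition}\label{prop:flat}
With $\beta=\gamma$, every flat solution in $\C_1$ satisfies
\begin{equation}\label{eq:flat}
\inf_{l\ \mathrm{affine}}\|v-l\|_{L^\infty(\C_r)}\le C_\beta\,r^{1+\beta}\|v\|_{L^\infty(\C_1)}\qquad\text{for }0<r\le1,
\end{equation}
where $C_\beta$ depends only on $n,\lambda,\Lambda,\beta$.
\end{Proposition}

\begin{proof}
We may assume that $|v|\le1$ and $r\le1/4$.

\emph{Step 1: tangential variables.} This is the difference quotient argument of \cite[Section~5.3]{CC}. Let $\tau_hv$ denote either $v(x+he,t)$, for a unit vector $e\perp e_n$, or $v(x,t-h)$. By Theorem~\ref{thm:diff}, $w_h=\tau_hv-v$ belongs to $\Ssub(0)\cap\Ssup(0)$. Fix an irrational $\sigma\in(0,\gamma/2)$. We claim that for each integer $k\ge0$ and each $R<1$,
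\[
|w_h|\le C_{k,R}\,h^{\min\{k\sigma,1\}}\quad\text{in $\C_R$, for small } h>0.
\]
This is clear for $k=0$. Suppose it holds for some $k$ with $k\sigma<1$. The shift $\tau_h$ has parabolic length at most $h^{1/2}$, so (H), applied to $w_h$ in a slightly larger cylinder, gives
\[
\Big|\frac{w_{2h}}{2h}-\frac{w_h}{h}\Big|=\frac{|\tau_hw_h-w_h|}{2h}\le C'_{k,R}\,h^{(k+1)\sigma-1}\quad\text{in }\C_R.
\]
Add these inequalities for $h,2h,4h,\dots$, up to a fixed small step. Since $(k+1)\sigma\ne1$, we obtain the claim for $k+1$.

Thus $|w_h|\le Ch$ in $\C_{3/4}$, and by (H) the quotients $w_h/h$ are bounded in $C^{0,\gamma}(\C_{1/2})$. It follows that $\nabla'v$ and $\p_tv$ exist and are bounded in that space. Subtract $\nabla'v(0)\cdot x'$ from $v$, and let $\phi(s)=v(0',s,0)$. Then
\begin{equation}\label{eq:oned}
|v(x,t)-\phi(x_n)|\le\vep:=Cr^{1+\gamma}\qquad\text{for } |x'|\le r,\ |x_n|\le r,\ -r^2\le t\le0.
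\end{equation}

\emph{Step 2: the normal variable.} Take $D=\{|x'|<r\}\times(-r^2,0]$ and $q=3\vep r^{-2}(|x'|^2-t)$, and let
\[
U_\pm(s)=\max_{\overline D}\{\pm v(x',s,t)-q(x',t)\},\qquad |s|<r.
\]
By \eqref{eq:oned}, $\pm\phi\le U_\pm\le\pm\phi+\vep$. On $\overline D\setminus D$ we have $q\ge3\vep$, so the maxima are attained in $D$. By Lemma~\ref{lem:convex}, both functions $U_\pm+C\vep r^{-2}s^2$ are convex. Hence $\phi$ and $-\phi$ both lie below their chords over $[-r,r]$, up to an error $C\vep$. So $\phi$ is within $C\vep$ of an affine function, and \eqref{eq:oned} gives \eqref{eq:flat}.
\end{proof}

\begin{Definition}\label{def:alpha}
We let $\bar\alpha$ be the supremum of those $\beta\in(0,1)$ for which \eqref{eq:flat} holds for all $F^\pm$, all $b$, and all flat solutions. By Proposition~\ref{prop:flat}, $\bar\alpha\ge\gamma>0$.
\end{Definition}

\begin{Remark}
Any exponent for which the flat estimate \cite[Proposition~4.20]{JS} holds is at most $\bar\alpha$. Indeed, suppose that a piecewise $C^2$ function $\varphi$ touches a flat solution $v$ from above on $H$, with $\varphi^+_{x_n}<a<\varphi^-_{x_n}$. Then so does $\varphi(x',b,t)+a(x_n-b)-A(x_n-b)^2$ for every $A$, contradicting $v\in\Ssub(0)$. The argument from below is the same, so $v$ solves the flat problem in the sense of \cite{JS}. That estimate then gives \eqref{eq:flat}: apply it in $\C_{1/2}(be_n,0)$ if $|b|\le1/8$, and in $\C_{1/8}$ with two equal operators otherwise. This remark serves only to compare the ranges of $\alpha$.
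\end{Remark}

\section{Stability results}\label{sec:stab}

Fix $0<\alpha<\bar\alpha$. The following class contains all the rescaled functions that occur in the iteration.

\begin{Definition}\label{def:approx}
Let $0<\delta\le1/2$. A function $v\in C(\C_1)$ is a \emph{$\delta$-solution} if there are operators $F^\pm$, functions $\rho$ and $f$, and an affine function $L$ with $|\nabla L|=1$, such that the following hold in $\C_1$.
\begin{itemize}
\item[(a)] $\rho$ and $\nabla\rho$ are continuous, and $|\rho-L|+|\nabla\rho-\nabla L|\le\delta$. In $\{\rho\ne0\}$, $\rho$ is smooth and $|D^2\rho|+|\p_t\rho|\le\delta|\rho|^{\alpha-1}$.
\item[(b)] $f\ge0$ is continuous in $\{\rho\ne0\}$, $\|f\|_{L^{n+1}}\le\delta$, and in the viscosity sense
\[
|\p_tv-F^\pm(D^2v)|\le f+\delta|\rho|^{\alpha-1}\quad\text{in }\{\pm\rho>0\}.
\]
\item[(c)] If $\varphi$ and $\nabla\varphi$ are continuous, then at no point of $\{\rho=0\}$ does $\varphi-\delta|\rho|$ touch $v$ from above, or $\varphi+\delta|\rho|$ touch $v$ from below.
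\end{itemize}
\end{Definition}

\begin{Theorem}[Stability]\label{thm:stab}
Let $v_k$ be $\delta_k$-solutions with $|v_k|\le1$ and $\delta_k\to0$. Then, after an orthogonal change of the space variables, a subsequence converges to a flat solution, uniformly on compact subsets of $\C_1$.
\end{Theorem}

\begin{proof}
If $|L_k(0)|>2$, then $\rho_k$ has a fixed sign and $|\rho_k|\ge1/2$. In that case we replace $f_k$ by $f_k+2\delta_k$, both $\rho_k$ and $L_k$ by $\pm(x_n+2)$, and $\delta_k$ by $C\delta_k$. So we may assume that $|L_k(0)|\le2$, whence $|\rho_k|\le4$. Passing to a subsequence and changing variables, we have $L_k\to x_n-b$ and $F_k^\pm\to F^\pm$ locally uniformly. By (H), we may also assume that $v_k$ converges locally uniformly in $\C_1\setminus H$, where $H=\{x_n=b\}$. Consider the half-relaxed limits of Barles and Perthame (see \cite[Section~6]{CIL}),
\[
\overline v(z)=\limsup_{k\to\infty,\ \tilde z\to z}v_k(\tilde z),\qquad
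\underline v(z)=\liminf_{k\to\infty,\ \tilde z\to z}v_k(\tilde z).
\]

\emph{Step 1: the barrier.} Let $w_k=|\rho_k|+A|\rho_k|^{1+\alpha}$, with $A=8n/(\lambda\alpha)$. In $\{\rho_k\ne0\}$, the matrix $D^2w_k$ equals $A\alpha(1+\alpha)|\rho_k|^{\alpha-1}\nabla\rho_k\otimes\nabla\rho_k$ plus a bounded multiple of $D^2\rho_k$. Since $|\nabla\rho_k|\ge1/2$, condition (a) gives, for large $k$,
\[
\Mm(D^2w_k)-\p_tw_k\ge(2-C\delta_k)|\rho_k|^{\alpha-1}\ge|\rho_k|^{\alpha-1}.
\]
By (b) and \eqref{eq:pucci}, the function $V_k=v_k+\delta_kw_k$ therefore satisfies
\begin{equation}\label{eq:Vk}
\p_tV_k-F_k^\pm(D^2V_k)\le f_k\quad\text{in }\{\pm\rho_k>0\}.
\end{equation}
Moreover, $|\rho_k|^{1+\alpha}$ has a continuous gradient. So by (c), no smooth function touches $V_k$ from above on $\{\rho_k=0\}$.

\emph{Step 2: $\overline v$ is a flat subsolution.} If not, there are a point $z_0$ and a smooth $\varphi$ such that $\overline v-\varphi$ has a strict local maximum, equal to $0$, at $z_0$, and $\p_t\varphi-G(D^2\varphi)>0$ there. Here $G=F^\pm$ if $z_0\in\{\pm(x_n-b)>0\}$, and $G=\Mp$ if $z_0\in H$. Take a small cylinder $\Pc=\C_r(x_0,\min\{t_0+r^2/2,0\})$, which is a neighborhood of $z_0$ relative to $\C_1$. In either case, for large $k$,
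\[
\p_t\varphi-F_k^\pm(D^2\varphi)\ge0\quad\text{in }\Pc\cap\{\pm\rho_k>0\}.
\]
By \eqref{eq:Vk} and \eqref{eq:pucci}, $V_k-\varphi\in\Ssub(f_k)$ in $\Pc\cap\{\rho_k\ne0\}$. Lemma~\ref{lem:abp}, with $\Sigma=\overline\Pc\cap\{\rho_k=0\}$, yields
\[
\max_{\overline\Pc}(V_k-\varphi)\le\max_{\p_p\Pc}(V_k-\varphi)+C\delta_k.
\]
Taking upper limits, we get $0\le\max_{\p_p\Pc}(\overline v-\varphi)<0$, a contradiction. By symmetry, $\underline v$ is a flat supersolution.

\emph{Step 3: $\overline v=\underline v$.} The function $W=\overline v-\underline v\ge0$ vanishes off $H$, and $W\in\Ssub(0)$ by Theorem~\ref{thm:diff}. Near a point of $H$, form its envelope $W^\vep\ge W$ as in \eqref{eq:env}. It vanishes for $x_n\ne b$. By Lemma~\ref{lem:convex} it is semiconvex, hence continuous, in $x_n$. So $W=0$ on $H$ as well. The equality of the two half-relaxed limits means that $v_k$ converges locally uniformly, and the limit is a flat solution by Step~2.
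\end{proof}

\section{$\Coa$ regularity: proof of the main theorem}\label{sec:proof}

We need two lemmas. The first is the step to be iterated.

\begin{Lemma}\label{lem:step}
There are $\delta,\theta\in(0,1/2)$, depending only on $n,\lambda,\Lambda,\alpha$, such that every $\delta$-solution with $|v|\le1$ satisfies $|v-l|\le\theta^{1+\alpha}$ in $\C_\theta$ for some affine function $l$.
\end{Lemma}

\begin{proof}
Let $\beta=(\alpha+\bar\alpha)/2$, and fix $\theta$ with $C_\beta\theta^{1+\beta}\le\theta^{1+\alpha}/2$. If no $\delta$ works, there are counterexamples $v_k$ with $\delta_k\to0$. By Theorem~\ref{thm:stab}, a subsequence converges uniformly in $\C_\theta$ to a flat solution bounded by $1$. This contradicts \eqref{eq:flat}.
\end{proof}

The second provides the regularized distance. Its proof is in the appendix.

\begin{Lemma}\label{lem:rho}
There is a function $\rho$ on $\R^{n+1}$, smooth in $\{\rho\ne0\}$, with $\rho$ and $\nabla\rho$ continuous, such that:
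\begin{itemize}
\item[(i)] in $\C_{3/4}$, $\rho$ has the same sign as $x_n-\psi$, $|\rho|\le C_K$, and $\nabla\rho=|\nabla\rho|\,\nu$ on $\Gamma$;
\item[(ii)] $2/3\le|\nabla\rho|\le C_K$, and $|D^2\rho|+|\p_t\rho|\le C_K|\rho|^{\alpha-1}$ in $\{\rho\ne0\}$;
\item[(iii)] whenever $d_p(z,z_0)\le r$,
\[
|\rho(z)-\rho(z_0)-\nabla\rho(z_0)\cdot(x-x_0)|\le C_Kr^{1+\alpha},\qquad|\nabla\rho(z)-\nabla\rho(z_0)|\le C_Kr^\alpha.
\]
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Divide $\rho$ by $|\nabla\rho(z_0)|$, so that $|\nabla\rho(z_0)|=1$. The upper bounds in Lemma~\ref{lem:rho} keep their form. In $\C_{1/4}(z_0)\subset\C_{3/4}$, let
\[
v=u-g_0\,\rho_+ .
\]
Then $v$ is continuous, $|v|\le C_KN$, and by (ii) and \eqref{eq:pucci},
\begin{equation}\label{eq:v}
|\p_tv-F^\pm(D^2v)|\le|f|+C_KN|\rho|^{\alpha-1}\quad\text{in }\{\pm\rho>0\}.
\end{equation}
Let $\delta$ and $\theta$ be as in Lemma~\ref{lem:step}.

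\medskip
\noindent\textbf{Claim.} There are $r_0=1/C_K\le1/4$ and $M_0=C_KN$ such that, for all $0<r\le r_0$, $M\ge M_0$ and affine $l$, the function
\[
\tilde v(x,t)=\frac{(v-l)(x_0+rx,\,t_0+r^2t)}{Mr^{1+\alpha}}
\]
is a $\delta$-solution.

\medskip
We check Definition~\ref{def:approx} with
\begin{align*}
\tilde\rho(x,t)&=r^{-1}\rho(x_0+rx,t_0+r^2t), & L(x)&=r^{-1}\rho(z_0)+\nabla\rho(z_0)\cdot x,\\
\tilde f(x,t)&=M^{-1}r^{1-\alpha}|f|(x_0+rx,t_0+r^2t), & \tilde F^\pm(X)&=M^{-1}r^{1-\alpha}F^\pm(Mr^{\alpha-1}X).
\end{align*}
By (ii) and (iii), the inequalities in (a) hold with $C_Kr^\alpha$ in place of $\delta$. We choose $r_0$ so that $C_Kr_0^\alpha\le\delta$. In particular, $|\nabla\rho|\ge1/2$ in $\C_{r_0}(z_0)$.

The operators $\tilde F^\pm$ have the same ellipticity constants as $F^\pm$. We have $\|\tilde f\|_{L^{n+1}(\C_1)}\le N/M$, and \eqref{eq:v} becomes
\[
|\p_t\tilde v-\tilde F^\pm(D^2\tilde v)|\le\tilde f+C_K(N/M)|\tilde\rho|^{\alpha-1}.
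\]
So (b) holds if $M_0\ge C_KN/\delta$.

For (c), suppose that $\varphi-\delta|\tilde\rho|$ touches $\tilde v$ from above at a point of $\{\tilde\rho=0\}$. Then $u$ is touched from above, at a point of $\Gamma\cap\C_r(z_0)$, by $\Phi+g_0\rho_+-\delta Mr^\alpha|\rho|$, where $\Phi$ and $\nabla\Phi$ are continuous. The transmission condition gives $(g_0-2\delta Mr^\alpha)|\nabla\rho|\ge g$ at that point. Therefore
\[
\delta Mr^\alpha\le g_0|\nabla\rho|-g\le|g_0|\,|\nabla\rho-\nabla\rho(z_0)|+|g_0-g|\le C_KNr^\alpha,
\]
which is impossible if $M_0>C_KN/\delta$. Touching from below is excluded in the same way. This proves the claim.

\medskip
Now let $r_k=\theta^kr_0$, and take $M=C_KN\ge M_0$ so large that $|v|\le Mr_0^{1+\alpha}$. There are affine functions $l_k$, starting with $l_0=0$, such that
\[
|v-l_k|\le Mr_k^{1+\alpha}\quad\text{in }\C_{r_k}(z_0).
\]
Indeed, given $l_k$, the claim with $r=r_k$ and $l=l_k$ lets us apply Lemma~\ref{lem:step} to $\tilde v$, and scaling back gives $l_{k+1}$. Since $|l_{k+1}-l_k|\le2Mr_k^{1+\alpha}$ in $B_{r_{k+1}}(x_0)$,
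\[
|(l_{k+1}-l_k)(x_0)|+r_k|\nabla(l_{k+1}-l_k)|\le CMr_k^{1+\alpha}.
\]
Summing, we find that $l_k$ converges to an affine function $l$ with $|l(x_0)|+|\nabla l|\le CM$ and $|v-l|\le CMr^{1+\alpha}$ in $\C_r(z_0)$ for $r\le r_0$. For $r_0<r\le1/4$, the same bound holds with $C_KN$ in place of $CM$, because $|v-l|\le C_KN$.

We have $u=v$ in $\overline{\Omega^-}$ and $u=v+g_0\rho$ in $\overline{\Omega^+}$. By (iii), the theorem holds with
\[
l^-=l,\qquad l^+=l+g_0\big(\rho(z_0)+\nabla\rho(z_0)\cdot(x-x_0)\big).
\]
If $z_0\in\Gamma$, then $g_0=g(z_0)$, $\rho(z_0)=0$ and $\nabla\rho(z_0)=\nu(z_0)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $g$ to $\R^{n+1}$ with the same $C^{0,\alpha}$ norm. Then Theorem~\ref{thm:point} applies at every $z_0\in\overline{\C_{1/2}}$, with $g_0=g(z_0)$ and
\[
N=C\big(\|u\|_{L^\infty(\C_1)}+\|g\|_{C^{0,\alpha}(\Gamma)}+C_{f^+}+C_{f^-}\big).
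\]
For $z\in\overline{\Omega^+_{1/2}}$, let $l_z$ be the function $l^+$ at $z$. Then $l_z(x)=u(z)$, and $\nabla u(z)=\nabla l_z$ if $z\in\Omega^+$. In particular, $|\nabla u|\le C_KN$.

Take $z_1,z_2\in\overline{\Omega^+_{1/2}}$ with $t_1\le t_2$, and set $r=d_p(z_1,z_2)$ and $R=(4+K)r$. If $R>1/4$, the two estimates below follow from the bounds on $u$ and $\nabla l_z$, so assume that $R\le1/4$. Since $|\nabla'\psi|\le K$, the ball $B=B_r(x_1+(2+K)re_n)$ satisfies
\[
B\times\{t_1\}\subset\Omega^+\cap\C_R(z_1)\cap\C_R(z_2).
\]
Hence $|l_{z_1}-l_{z_2}|\le C_KNr^{1+\alpha}$ in $B$, and so $|\nabla l_{z_1}-\nabla l_{z_2}|\le C_KNr^\alpha$. If moreover $x_1=x_2$, then
\[
|u(z_1)-u(z_2)|=|u(z_1)-l_{z_2}(x_1)|\le C_KN|t_1-t_2|^{(1+\alpha)/2}.
\]
This proves the estimate for $u^+$. The proof for $u^-$ is the same, with $-e_n$ in place of $e_n$.
\end{proof}

\appendix
\section{The regularized distance}

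For completeness, we carry out Lieberman's construction \cite{Lie} in our setting.

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Multiply $\psi$ by a cutoff that equals $1$ on $\C'_{3/4}$, and set $\psi(x',t)=\psi(x',0)$ for $t>0$. Then $\psi$ is defined on $\R^{n-1}\times\R$, with $\Coa$ norm at most $CK$. Fix a smooth compactly supported kernel $\eta(\xi,\tau)$, even in $\xi$ and with integral $1$, and let
\[
\Psi(s,x',t)=\int\psi(x'-s\xi,\,t-s^2\tau)\,\eta(\xi,\tau)\,d\xi\,d\tau,\qquad s\in\R.
\]
This mollification reproduces affine functions of $x'$. On the region of integration, $\psi$ is within $CK|s|^{1+\alpha}$ of its tangent affine function at $(x',t)$. Subtracting that function and differentiating the kernel, we obtain for $s\ne0$
\begin{equation}\label{eq:moll}
|\Psi-\psi|+|s|\big(|\p_s\Psi|+|\nabla'\Psi-\nabla'\psi|\big)+s^2\big(|D^2_{(s,x')}\Psi|+|\p_t\Psi|\big)\le CK|s|^{1+\alpha}.
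\end{equation}
Thus $\Psi$, $\p_s\Psi$ and $\nabla'\Psi$ are continuous, also at $s=0$. Since $\psi$ is bounded, $|\p_s\Psi|\le CK/|s|$ as well. Hence $|\p_s\Psi|\le C_1K$ for all $s$, with $C_1=C_1(n,\alpha)$.

Let $\kappa=1/(2+2C_1K)$. The map $y\mapsto y+\Psi(\kappa y,x',t)$ has derivative in $[\frac12,\frac32]$, and equals $\psi(x',t)$ at $y=0$. So the equation
\[
\rho+\Psi(\kappa\rho,x',t)=x_n
\]
defines $\rho$, and $d:=x_n-\psi(x',t)$ lies between $\rho/2$ and $3\rho/2$. By the implicit function theorem, $\rho$ has the stated regularity, and
\[
\nabla\rho=\frac{(-\nabla'\Psi,1)}{1+\kappa\p_s\Psi},\qquad
\p_t\rho=\frac{-\p_t\Psi}{1+\kappa\p_s\Psi}\quad(\text{the latter for }\rho\ne0),
\]
where $\Psi$ is evaluated at $s=\kappa\rho$. Differentiating the first formula once more and using \eqref{eq:moll}, we get (i), (ii), and
\begin{equation}\label{eq:rhod}
|\rho-d|\le C_K|d|^{1+\alpha},\qquad|\nabla\rho-\nabla d|\le C_K|d|^\alpha.
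\end{equation}

It remains to prove (iii). The function $d$ itself satisfies (iii), and it has a Lipschitz constant $C_2=C(1+K)\ge1$ with respect to $d_p$. If $|d(z_0)|\le2C_2r$, then $|d(z)|\le3C_2r$, and the first inequality in (iii) follows from \eqref{eq:rhod}. Otherwise $|\rho|\ge2r/3$ in the convex set $\{d_p(\cdot,z_0)\le r\}$, and it follows from (ii) and Taylor's formula. Finally, by this first inequality, the tangent affine functions of $\rho$ at $z$ and at $z_0$ differ by at most $C_Kr^{1+\alpha}$ in $B_r(x_0)$. This gives the second inequality.
\end{proof}

\end{document}
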